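\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\uH}{\mathsf{H}}
\newcommand{\uC}{\mathsf{C}}
\newcommand{\uR}{\mathsf{R}}
\newcommand{\uX}{\mathsf{X}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{frontmatter}

\title{Size-Independent Quantum Circuits for Reinforcement Learning-based Process Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we give a state encoding for quantum reinforcement learning in process synthesis and prove what it can represent. Braniff, You and Tian recently made the qubit count a free choice by uploading the connectivity matrix of a flowsheet over many layers, and observed parameter savings on problems with up to four units. We instead apply one trainable block per unit, in the order of material flow. For $n$ units of four types and any reward, $\lceil n/2\rceil$ qubits represent the optimal Q-function exactly, which is optimal for this encoding up to $O(\log n)$ qubits. For finite-state process models and any fixed accuracy, the numbers of qubits and parameters are independent of $n$, and the depth is linear. For a pass/fail model of the hydrodealkylation benchmark, two qubits and eight parameters are exact for every $n$, and one qubit is not enough. To act optimally from every flowsheet of that problem, the earlier encodings need $\Omega(n)$ qubits at minimum depth or $\Omega(n^3)$ layers at fixed width, and the earlier classical baseline needs $2^{\Omega(n)}$ parameters at fixed precision. All results are analytical.
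\end{abstract}

\begin{keyword}
Quantum Computing \sep Reinforcement Learning \sep Process Synthesis \sep State Encoding \sep Lower Bounds
\end{keyword}
\end{frontmatter}

\section{Introduction}
Process synthesis asks which unit operations a plant should contain and how they should be connected. The established approach optimizes over a superstructure \cite{mencarelli}. This superstructure must be postulated in advance, and the number of alternatives in it grows combinatorially with the number of units.

Reinforcement learning (RL) lets an agent edit a flowsheet step by step while a simulator scores each result \cite{gao,wang}. The difficulty then moves to the model that estimates the value of each edit, which must stay accurate as the design space grows.

Parameterized quantum circuits (PQCs) are one candidate for this model \cite{skolikgym}. Provable advantages are known for environments built from the discrete logarithm problem, assuming its classical hardness \cite{jerbi}. For routing problems, equivariant circuits have a parameter count per layer that is independent of instance size \cite{skolikeq}, and their transfer between sizes has been analyzed \cite{sharma}. They use one qubit per node.

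The closest work is that of Braniff, You and Tian \cite{byt}, who applied quantum deep Q-learning to flowsheet synthesis. Their Variant 1 spends one qubit on each entry of the connectivity matrix, and their Variants 2 and 3 exchange qubits for depth. In a single run on a four-unit problem, six-qubit circuits with 744 parameters performed slightly better than a neural network with 4742. That study leaves open whether a narrow circuit can still select good actions when the problem grows, and whether the parameter saving persists. We address both questions with a new encoding, called Variant 4. Our aims are to (i) determine its qubit requirement for arbitrary rewards, (ii) make both its width and its parameter count independent of problem size for finite-state process models, and (iii) prove that the models of \cite{byt} cannot do the same.

Sections 2 and 3 collect background on RL and quantum circuits. Section 4 defines the encoding and states the general guarantees. Section 5 treats the hydrodealkylation (HDA) case study and compares the models, and Section 6 concludes. The longer proofs are in the appendices.

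\section{Reinforcement Learning}
We consider finite deterministic Markov decision processes (MDPs) with discount factor $\gamma\in(0,1)$. Action $a$ takes state $s$ to a state written $s\cdot a$. The optimal Q-function $Q^*(s,a)$ is the largest discounted sum of rewards obtainable from $s$ when the first action is $a$.

\subsection{RL for process synthesis}
In process synthesis the simulator scores the edited flowsheet, so the reward has the form $r(s\cdot a)$. We rescale it to $[0,1]$. Then
\begin{equation}\label{eq:bellman}
Q^*(s,a)=W(s\cdot a),\qquad W(s)=r(s)+\gamma\max_a W(s\cdot a).
\end{equation}
The function $W$ is known as the afterstate value \cite{sutton}. It is the unique solution of the second equation, whose right side is a $\gamma$-contraction in the maximum norm.

\subsection{Deep Q-Learning}
A deep Q-network (DQN) fits a model $Q_\theta$ by reducing the Bellman residual
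\[
\big|Q_\theta(s,a)-r(s\cdot a)-\gamma\max_{a'}Q_\theta(s\cdot a,a')\big|.
\]
By contraction, a residual of at most $\eta$ everywhere implies $|Q_\theta-Q^*|\le\eta/(1-\gamma)$. We call a model \emph{greedy-optimal} if, in every state $s$, every maximizer of $Q_\theta(s,\cdot)$ also maximizes $Q^*(s,\cdot)$. This is weaker than $Q_\theta=Q^*$, and it is all that our lower bounds on the baselines assume.

\section{Quantum Computing}
A state of $n_q$ qubits is a density matrix
\begin{equation}\label{eq:pauli}
\rho=2^{-n_q}\Big(I+\sum_{i=1}^{4^{n_q}-1}b_iP_i\Big),
\end{equation}
where the $P_i$ are the non-identity Pauli strings and $b$ is a real vector. States therefore lie in a real vector space of dimension $4^{n_q}$. A \emph{block} is a quantum channel, which acts linearly on this space. Our blocks are built from single-qubit rotations, $CZ$ gates, resets to $|0\rangle$, measurements whose outcomes are discarded, and random choices among such circuits. The output is the expectation $\Tr(O\rho)$ of an observable $O$. We write $R_Y(\vartheta)=e^{-i\vartheta Y/2}$, so that $R_Y(\vartheta)|0\rangle$ has $\langle Z\rangle=\cos\vartheta$.

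\subsection{Quantum Machine Learning and Reinforcement Learning}
A re-uploading PQC receives its input features repeatedly, at positions fixed in advance \cite{perez}. On binary inputs read in a repeated order it is an ordered quantum branching program, and such programs can be bounded by communication arguments \cite{ablayev}. A circuit that applies one block per symbol of a string is a general quantum finite automaton \cite{li}, or a recurrent quantum network \cite{bausch}. Recurrent circuits \cite{chenrec} and qubit reuse \cite{su} have been applied in RL along the time axis. Chen and Wu \cite{chenwu} showed that a quantum automaton can need quadratically fewer states than a probabilistic one. Flowsheets, in turn, have been written as strings in the SFILES notation \cite{vogel}. Variant 4 combines these existing ideas. Our contribution is the set of upper and lower bounds for the value functions of process synthesis.

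\section{Methodology}
\subsection{Process design as an MDP}
An \emph{inventory} consists of $n$ candidate units, each belonging to one of $\tau$ types. A state is a sequence of distinct units, possibly empty, leading from the feed to the product. Its \emph{word} is the corresponding sequence of types, and the units not in the sequence are \emph{spare}. An action inserts a spare unit at any position, removes a unit, or does nothing. The reward depends only on the word and includes any inner optimization of operating variables.

These unit-level actions are those of the MDP in Section 4.1 of \cite{byt}. The implementation in that paper edits single matrix entries instead. \ref{app:entry} proves versions of our two asymptotic conclusions for such actions as well.

We call a reward \emph{finite-state} with $\kappa$ classes if there are a set $\mathcal Z$ of size $\kappa$, a feed class $z_F\in\mathcal Z$, a map $\delta_t:\mathcal Z\to\mathcal Z$ for each type $t$, and a payoff $g:\mathcal Z\to[0,1]$ such that
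\begin{equation}\label{eq:fs}
r(t_1\cdots t_j)=g\big(\delta_{t_j}\circ\cdots\circ\delta_{t_1}(z_F)\big).
\end{equation}
This holds whenever the stream variables lie on a finite grid and the objective depends on the product stream. The class of a stream is then the set of grid points attainable under admissible upstream operating conditions, and $g$ is the best objective over that set. The unit models may be nonlinear.

\subsection{Classical and quantum baselines}
The baselines read the binary connectivity matrix of the flowsheet, which has $n_x=\Theta(n^2)$ entries. The classical DQN of \cite{byt} has one hidden layer and one affine output per action. We allow any activation function and any number $N_h$ of hidden nodes. We say that the network has \emph{precision} $b$ if its input weights are a common step times integers of magnitude at most $2^b$. Every fixed floating-point format gives a constant $b$. Biases and output weights may be arbitrary real numbers, and arithmetic is exact.

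A \emph{fixed-order circuit with $p$ sweeps} runs $p$ times through a list of the matrix entries. At each step it applies a block that may depend on the step, the value of the current entry and the action being scored. It ends with an arbitrary observable, which may also depend on the action. This class contains Variants 2 and 3 of \cite{byt}, with additional layers repeating the features in the same order. With $L$ layers they make $p\le\lceil 3Ln_q/n_x\rceil$ sweeps. Their minimum depths are $\lceil n_x/n_q\rceil$ and $\lceil n_x/(3n_q)\rceil$.

\subsection{Quantum RL-based process design}
\subsubsection{Encoding and decoding}
The \emph{code} of a flowsheet is its word followed by one barred symbol $\bar t$ for each spare unit of type $t$, with the types in a fixed order. Every code $c_1\cdots c_n$ has $n$ symbols. A Variant 4 circuit consists of an initial state $\rho_0$, one block $\Phi_c$ for each of the $2\tau$ symbols, and one observable $O$. It defines
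\begin{equation}\label{eq:v4}
f_\theta(s)=\Tr\big[O\,\Phi_{c_n}\circ\cdots\circ\Phi_{c_1}(\rho_0)\big],\qquad Q_\theta(s,a)=f_\theta(s\cdot a).
\end{equation}
The register thus passes through the blocks as the stream passes through the units, and units of the same type share parameters.

\subsubsection{Algorithmic framework}
Variant 4 enters the DQN loop only through the evaluation of $Q_\theta$, given in Algorithm \ref{alg}. No qubits are set aside for actions. In exchange, each distinct edited word is scored separately, so a greedy decision evaluates $O(\tau n)$ circuits of $n$ blocks each.

\begin{algorithm}[h]
\caption{Evaluation of $Q_\theta(s,a)$ with Variant 4}\label{alg}
\begin{algorithmic}[1]
\State Form the code $c_1\cdots c_n$ of $s\cdot a$ (no process simulation is needed)
\State Prepare $\rho_0$
\For{$j=1$ \textbf{to} $n$}
\State Apply $\Phi_{c_j}$
\EndFor
\State Return the expectation of $O$
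\end{algorithmic}
\end{algorithm}

\subsubsection{Qubit requirements}
The first result assumes nothing about the simulator. We may take $\tau\ge4$, since a type may have no units.

\begin{theorem}[Arbitrary rewards]\label{thm:any}
Let $n\ge2$ and $\tau\ge4$. For every inventory and every reward, some Variant 4 circuit on
\[
n_q=\Big\lceil \tfrac12\lceil n/2\rceil\log_2\tau\Big\rceil
\]
qubits, with no ancillas and one parameter per word that the inventory allows, has $Q_\theta=Q^*$. Conversely, if $2\tau$ divides $n$, there are an inventory and a reward for which every exact Variant 4 circuit has
\[
n_q\ge\tfrac n4\log_2\tau-\tfrac\tau2\log_2\big(\tfrac n2+1\big).
\]
\end{theorem}

The proof is in \ref{app:any}. For four types the width is $\lceil n/2\rceil$. The construction stores a table of values and needs a very large output weight, so it settles the width for exact expectations but would be costly to sample. The converse shows that a width independent of $n$ requires some structure in the process. Eq. \ref{eq:fs} supplies enough, and it also removes the sampling cost.

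\begin{theorem}[Size independence]\label{thm:fs}
Let the reward be finite-state with $\kappa$ classes, and let $\varepsilon>0$. Choose an integer $K\ge1$ with $\gamma^{K+1}\le\varepsilon(1-\gamma)$ and put $M=\kappa^{K+1}(2\tau+1)^K$. There is a single Variant 4 circuit, with $O(M)$ qubits, $O(M^2)$ gates per block and $O(\tau M^2)$ parameters, such that
\[
0\le Q^*(s,a)-Q_\theta(s,a)\le\varepsilon
\]
for every inventory of every size and all $s,a$. One shot determines its output, and its layout depends only on $\kappa$, $\tau$ and $K$. Its greedy policy loses at most $\varepsilon/(1-\gamma)$ of the optimal return from any state.
\end{theorem}

The proof is in \ref{app:fs}, which also covers branches and recycles with a bounded number of parallel streams. For a fixed model and discount factor, $M$ is polynomial in $1/\varepsilon$. It can be large, but particular processes admit far smaller circuits, as the case study shows.

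\section{Case Study and Results Discussion}
\subsection{Problem description and setup}
The HDA benchmark of \cite{byt} converts toluene and hydrogen to benzene and methane. Scenario 1 offers a heater $\uH$ and a reactor $\uR$. Scenario 2 adds a heat exchanger $\uX$, and Scenario 3 adds a cooler $\uC$. The best design uses only the heater and the reactor. The 3 and 11 unique solutions reported for Scenarios 1 and 2 equal the numbers of our states that contain the reactor.

To study growth with $n$, we add Scenario 4. Its inventory has one heater, one reactor, and any numbers of coolers and exchangers. Its reward is a pass/fail idealization of the simulated one. The feed is cold, the heater makes the stream hot, a cooler makes it cold, and an exchanger does not change its class. The design passes if the stream is hot when it enters the reactor. Thus
\begin{equation}\label{eq:hda}
r(s)=\begin{cases}1&\text{if $\uH$ precedes $\uR$ with no cooler between them,}\\0&\text{otherwise.}\end{cases}
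\end{equation}
This reward is finite-state, with classes cold, hot and reacted.

\subsection{Scenarios 1--3}
These inventories have $n=2,3,4$ and allow $5$, $16$ and $65$ words. Theorem \ref{thm:any} gives exact circuits on one, two and two qubits, whatever values the simulator returns. Table \ref{tab:small} places them beside the models of \cite{byt}.

\begin{table}[h]
\centering\small
\caption{Qubits / parameters. The first three rows are the sizes of the models trained in \cite{byt} with its own action format, using the parameter-boosted circuits in Scenario 3. The last row is the size of a circuit proved to be exact.}\label{tab:small}
\begin{tabular}{lccc}
\toprule
Method&Scenario 1&Scenario 2&Scenario 3\\
\midrule
Classical&-- / 2180&-- / 3333&-- / 4742\\
Variant 2&4 / 64&5 / 100&6 / 744\\
Variant 3&4 / 40&5 / 80&6 / 744\\
Variant 4, any reward&1 / 5&2 / 16&2 / 65\\
\bottomrule
\end{tabular}
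\end{table}

\subsection{Scenario 4}
Let $d(s)$ be the least number of actions that turn $s$ into a passing flowsheet. No reward is available before that, and doing nothing afterwards earns 1 at every step. Hence $W(s)=\gamma^{d(s)}/(1-\gamma)$.

Table \ref{tab:cases} lists the values of $d$. Each missing heater or reactor costs one insertion, and a single intervening cooler costs one removal. In the last row no single action succeeds, whereas removing the heater and reinserting it directly before the reactor does.

\begin{table}[h]
\centering\small
\caption{The six cases of Scenario 4. The last two columns are derived in the proof of Theorem \ref{thm:two}.}\label{tab:cases}
\begin{tabular}{llccl}
\toprule
Case&Example&$d$&$\mu$&$f_\theta$\\
\midrule
Neither $\uH$ nor $\uR$&empty&2&--&$\beta-A$\\
$\uH$ without $\uR$&$\uH$&1&--&$\beta+A$\\
$\uR$ without $\uH$&$\uR$&1&0&$\beta+A$\\
$\uH$ before $\uR$, no cooler between&$\uH\uR$&0&$\cos\varphi$&$\beta-A+1+\gamma$\\
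$\uH$ before $\uR$, one cooler between&$\uH\uC\uR$&1&$\sin\varphi$&$\beta-A+\gamma$\\
Any other arrangement of both&$\uR\uH$&2&0&$\beta-A$\\
\bottomrule
\end{tabular}
\end{table}

Consider the following two-qubit circuit.
\begin{itemize}
\item \emph{Heater.} Apply $R_Y(\pi)$ to qubit 1 and reset qubit 2.
\item \emph{Cooler.} Measure qubit 2 in the computational basis, discard the outcome, and apply $R_Y(\pi/2)$ to it.
\item \emph{Reactor.} Apply $R_Y(-\varphi)$ to qubit 2. Then apply $CZ$, $R_Y(\omega)$ on qubit 1, $CZ$, and $R_Y(\chi)$ on qubit 1.
\item \emph{Exchangers and spare units.} Do nothing.
\item \emph{Initial state.} Starting from $|00\rangle$, apply $R_Y(\psi)$ to qubit 1 and the cooler block twice.
\item \emph{Observable.} $O=\beta I+\alpha Z_1$.
\end{itemize}
It has eight parameters: six angles, counting $\pi$ and $\pi/2$, and two output weights. It contains at most two $CZ$ gates for any flowsheet.

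\begin{theorem}[Two qubits]\label{thm:two}
For each $\gamma$ there are parameter values, with $|\alpha|<3$, for which this circuit has $Q_\theta=Q^*$ on every inventory of Scenario 4. No one-qubit Variant 4 circuit is exact on all these inventories.
\end{theorem}

\begin{proof}
Until the reactor block acts, the qubits are in a product state. Qubit 2 starts maximally mixed, and coolers leave that state unchanged. The heater sets it to $|0\rangle$. One subsequent cooler turns it into $R_Y(\pi/2)|0\rangle$, and a second makes it maximally mixed again. After the reactor's rotation $R_Y(-\varphi)$, the expectation $\mu=\langle Z_2\rangle$ therefore has the value in Table \ref{tab:cases}.

Since $ZR_Y(\omega)Z=R_Y(-\omega)$, the rest of the reactor block acts on the reduced state of qubit 1 as a rotation by $\chi\pm\omega$ with probabilities $(1\pm\mu)/2$. Later operations on qubit 2 do not affect this reduced state. Let $h=1$ if the heater is installed and $h=0$ otherwise. Then
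\begin{equation}\label{eq:z}
(-1)^h\langle Z_1\rangle=\begin{cases}\cos\psi&\text{without $\uR$,}\\ \cos(\psi+\chi)\cos\omega-\mu\sin(\psi+\chi)\sin\omega&\text{with $\uR$.}\end{cases}
\end{equation}
Put $A=\gamma/2$ and $B=\sqrt{(1+\gamma)^2+\gamma^2}$, and choose
\begin{gather*}
\alpha=A+B,\qquad \beta=\frac{\gamma(1+\gamma)}{2(1-\gamma)},\qquad (\cos\varphi,\sin\varphi)=\frac{(1+\gamma,\ \gamma)}{B},\\
\cos\psi=-A/\alpha,\qquad \cos^2\omega=A/\alpha,\qquad \chi=\omega-\psi.
\end{gather*}
Then $f_\theta=\beta-(-1)^hA$ without the reactor and $f_\theta=\beta+(-1)^h(A-\mu B)$ with it. This gives the last column of Table \ref{tab:cases}. Moreover,
\[
\beta-A=\frac{\gamma^2}{1-\gamma},\quad \beta+A=\beta-A+\gamma=\frac{\gamma}{1-\gamma},\quad \beta-A+1+\gamma=\frac1{1-\gamma}.
\]
Hence $f_\theta=W$ in all six cases, and $\alpha<\frac12+\sqrt5<3$.

Now suppose that a one-qubit circuit is exact. Its cooler block acts on Bloch vectors as an affine map with linear part $T$. We use flowsheets that exhaust their inventories, so that no barred symbols occur. For fixed words $u,u',v$, the difference $f_\theta(u\uC^jv)-f_\theta(u'\uC^jv)$ has the form $\lambda^\top T^jx$, with vectors $\lambda,x$ independent of $j$.

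For $u=\uH\uR$, $u'=\uR\uH$ and $v$ empty, the difference is a nonzero constant. By the Cayley--Hamilton theorem, 1 is an eigenvalue of $T$. For $u=\uH$, $u'=\uH\uC$ and $v=\uR$, the difference is nonzero at $j=1$ and zero for all $j\ge2$. A finite sum $\sum_i k_i\zeta_i^{\,j}$ that vanishes for all $j\ge2$ also vanishes at $j=1$, so $T$ is not diagonalizable over $\mathbb C$.

The eigenvalue 1 means that the block fixes $|e\rangle\langle e|-|e'\rangle\langle e'|$ for some orthonormal basis $e,e'$. Diagonal entries of states lie in $[0,1]$, so the block fixes each of these two pure states. Its Kraus operators are then diagonal in this basis, and the four matrix units are eigenvectors of the block. Thus $T$ is diagonalizable, a contradiction.
\end{proof}

Distinct values of $W$ differ by at least $\gamma$. By Hoeffding's inequality, $O(\gamma^{-2}\log(n/\delta))$ shots per action therefore select an optimal action with probability $1-\delta$. Approximate training on the four-unit problem also controls the error at every size.

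\begin{corollary}[Transfer from four units]\label{cor}
Keep the angles $\pi$ and $\pi/2$, and let the other six parameters be arbitrary. Suppose that the Bellman residual for Eq. \ref{eq:hda} is at most $\eta$ on the inventory $\{\uH,\uR,\uC,\uX\}$. Then $|Q_\theta-Q^*|\le\eta/(1-\gamma)$ on every inventory of Scenario 4. If $\eta<\gamma(1-\gamma)/2$, the circuit is greedy-optimal on all of them.
\end{corollary}

\begin{proof}
Contraction gives the bound on four units. By Eq. \ref{eq:z}, both $f_\theta$ and $W$ depend only on the row of Table \ref{tab:cases}, and all six rows occur with four units. An error below $\gamma/2$ preserves the order of distinct values.
\end{proof}

\subsection{Comparative Performance Analysis}
The same problem is hard for the baselines. The reason is that they must work out from the matrix which cooler lies between the heater and the reactor.

\begin{theorem}[Lower bounds]\label{thm:lower}
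Consider Scenario 4 with two coolers and $n-4$ exchangers, where $n\ge300$.
\begin{enumerate}
\item[(a)] For every order of the matrix entries, a greedy-optimal fixed-order circuit with $n_q$ qubits and $p$ sweeps satisfies
\[
n_q(2p-1)\ge\frac{n-195}{192}.
\]
\item[(b)] A greedy-optimal classical DQN with one hidden layer and precision $b$ satisfies
\[
N_h\ge\frac{2^{(n-27)/24}-1}{n\,2^b}.
\]
\end{enumerate}
\end{theorem}

The proof is in \ref{app:lower}. Part (a) allows exact expectations, unbounded output weights and any number of parameters. At minimum depth, Variants 2 and 3 have $p\le2$ unless $3n_q>n_x$, so they need $n_q=\Omega(n)$. At fixed width they need $p=\Omega(n)$, and hence $L=\Omega(n^3)$.

Variant 4 relies on the controller to list the units in flow order. The next result shows that the parameter saving remains without this preprocessing, and that part (a) is tight up to a logarithmic factor.

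\begin{proposition}\label{prop:raw}
For every inventory of Scenario 4, a fixed-order circuit of polynomial size with $2+2\lceil\log_2(n+2)\rceil$ qubits, $n$ sweeps and the same eight parameters has $Q_\theta=Q^*$.
\end{proposition}

\begin{proof}
Add two registers that hold a current node and a next node, each being a unit, the feed or the product. The current node starts at the feed. When the entry for a stream $j\to i$ equals 1 and the current node is $j$, write $i$ into the second register. After each sweep, make that node current, reset the second register, and apply the block of the node to the two original qubits. Do nothing once the product is reached. If the action removes a unit, skip its block. If it inserts a unit after node $j$, apply the new block directly after that of $j$, or at the start if $j$ is the feed. The two qubits then receive exactly the blocks of $s\cdot a$. Each step is a comparison, a copy or a controlled block, and has polynomial size.
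\end{proof}

\begin{table}[h]
\centering\small
\caption{Resources for a greedy-optimal model on the inventories of Theorem \ref{thm:lower}. Variants 1--3 have one scaling parameter per uploaded feature.}\label{tab:large}
\begin{tabular}{lccc}
\toprule
Method&Qubits&Layers or blocks&Parameters\\
\midrule
Classical, fixed precision&--&1&$2^{\Omega(n)}$\\
Variant 1&$\Theta(n^2)$&$\ge1$&$\Omega(n^2)$\\
Variants 2, 3, minimum depth&$\Omega(n)$&$\ge n_x/(3n_q)$&$\Omega(n^2)$\\
Variants 2, 3, fixed width&$O(1)$&$\Omega(n^3)$&$\Omega(n^3)$\\
Proposition \ref{prop:raw}&$O(\log n)$&polynomial&8\\
Variant 4&2&$n$&8\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:large} collects the bounds. The findings and their limits are as follows:
\begin{itemize}
\item The depth at which all features fit into a narrow circuit is not, in general, enough for it to act optimally. Uploading in flow order removes this obstacle.
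\item The parameter ratio of about six observed in \cite{byt} becomes a proved exponential ratio against the same classical architecture in Scenario 4.
\item The separation is between architectures and is not a quantum speedup. A circuit of fixed width can be simulated efficiently, and Theorem \ref{thm:lower}(b) does not apply to deep or recurrent networks.
\item The lower bounds are informative only for large $n$. They concern optimal action from every flowsheet, as in retrofit design, and do not prevent a small model from finding one good design from a blank start.
\end{itemize}

\section{Conclusions}
This work replaced the matrix encodings of quantum RL-based process synthesis with an encoding that follows the material flow. For arbitrary rewards and a fixed number of unit types, we determined its qubit requirement up to an additive logarithmic term. For finite-state process models, one circuit of fixed width and parameter count approximates the optimal Q-function at every problem size. For the pass/fail HDA problem, two qubits are necessary and sufficient for exactness, and accuracy on four units carries over to all sizes. On the same problem, the product of width and sweeps must grow linearly for the earlier encodings, and the earlier classical network must grow exponentially.

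These results concern what the models can represent. We ran no simulations, and we make no claim about the speed of gradient training or the effect of hardware noise. Both deserve study, as do smaller constants in Theorem \ref{thm:fs} and flowsheets with many parallel streams.

\appendix
\section{Proof of Theorem \ref{thm:any}}\label{app:any}
We write $W$ as a product of small matrices and then realize these matrices by blocks. The second step adapts Turakainen's scaling argument \cite{turakainen}; see also \cite{watrous} on random-unitary channels. The lower bound is a dimension count of the kind used in \cite{chenwu}.

\emph{Matrices.} Fix the inventory, so that $W$ depends only on the word. Let $\theta(w)=W(w)$ for the words that the inventory allows, and $\theta(w)=0$ for all others. An allowed word $w$ of length $n-1$ has a unique allowed extension by one symbol. Let $\theta^+(w)$ be the value of that extension, and let $\theta^+(w)=0$ if $w$ is not allowed.

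Put $k=\lceil n/2\rceil$ and $\ell=n-k-1$, so that $0\le\ell\le k-1$. Take basis vectors $E_u$ for the words with $|u|\le k-1$, and $F_v,G_v$ for the words with $|v|\le\ell$. Their number satisfies
\[
D\le3\,\frac{\tau^k-1}{\tau-1}\le\tau^k-1\le4^{n_q}-1.
\]
For each type $t$, define a matrix $A_t$ by
\begin{gather*}
A_tE_u=E_{ut}\qquad(|u|<k-1),\\
A_tE_u=\sum_{|v|\le\ell}\theta(utv)F_v+\sum_{|v|=\ell}\theta^+(utv)G_v\qquad(|u|=k-1),\\
A_tF_{tv}=F_v,\qquad A_tG_{tv}=G_v,\qquad A_tG_\emptyset=F_\emptyset,
\end{gather*}
with all other basis vectors sent to zero. Let $A_{\bar t}=I$. Define a linear functional $o$ by $o(E_u)=\theta(u)$, $o(F_\emptyset)=1$, and $o=0$ on the other basis vectors.

Start from $E_\emptyset$, read an allowed word $w$, and apply $o$. If $|w|<k$, the result is $o(E_w)=\theta(w)$. Otherwise write $w=u'v$ with $|u'|=k$, and consider the sum produced after reading $u'$. If $|v|\le\ell$, only its term $F_v$ ends at $F_\emptyset$, and the coefficient is $\theta(w)$. If $|v|=\ell+1$, only the term $G_{v'}$ does, where $v'$ is $v$ without its last symbol. The coefficient is then $\theta^+(u'v')=\theta(w)$. Hence $o(A_{c_n}\cdots A_{c_1}E_\emptyset)=W(s)$ for every state $s$.

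\emph{Blocks.} Identify the basis vectors with coordinates of $b$ in Eq. \ref{eq:pauli}, assigning $E_\emptyset$ to $Z_1$, and pad the matrices with zeros. Conjugating by a uniformly random Pauli string sends $b$ to zero. Conjugating by a uniformly random Pauli string that commutes with $P_j$ keeps $b_j$ and sends the other coordinates to zero, since every other $P_i$ anticommutes with half of these strings. A Clifford unitary can then map $P_j$ to $\pm P_i$, for any $i$ and either sign.

Choose $\Lambda\ge\sum_{i,j}|(A_c)_{ij}|$ for all symbols $c$. Let $\Phi_c$ select the pair $(i,j)$ with probability $|(A_c)_{ij}|/\Lambda$, keep coordinate $j$ as above, and move it to coordinate $i$ with the sign of $(A_c)_{ij}$. With the remaining probability, let it apply a uniformly random Pauli string. Then $\Phi_c$ maps $b$ to $A_cb/\Lambda$ and uses no ancilla. With $\rho_0=2^{-n_q}(I+Z_1)$ and $O=\Lambda^n\sum_io_iP_i$, Eq. \ref{eq:v4} gives $f_\theta=W$.

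\emph{Lower bound.} Take $n/\tau$ units of each type. Let $U$ be the set of words that contain each type exactly $n/(2\tau)$ times. Its size is the largest of at most $(n/2+1)^\tau$ multinomial coefficients that sum to $\tau^{n/2}$. Thus $|U|\ge\tau^{n/2}/(n/2+1)^\tau$.

Let $J(s)=1$ if the word of $s$ is $uu$ with $u\in U$, and let $J(s)=0$ otherwise. Define
\[
r(s)=\gamma+J(s)-\gamma\max_aJ(s\cdot a).
\]
Because doing nothing is allowed, $r$ takes values in $\{0,\gamma,1\}$. The function $W=J+\gamma/(1-\gamma)$ solves Eq. \ref{eq:bellman}. The matrix $[W(uv)]_{u,v\in U}$ is the identity plus a positive multiple of the all-ones matrix, so it has rank $|U|$. For a Variant 4 circuit, $f_\theta(uv)$ is a linear functional determined by $v$, applied to a state determined by $u$. Exactness therefore requires $4^{n_q}\ge|U|$. \qed

\section{Proof of Theorem \ref{thm:fs}}\label{app:fs}
Let $W_K(s)$ be the maximum of $\sum_{k=0}^K\gamma^kr(s_k)$ over all sequences of $K$ actions from $s_0=s$. Then $0\le W-W_K\le\gamma^{K+1}/(1-\gamma)\le\varepsilon$. We compute $W_K$ exactly in one reading of the code, by applying the subset construction \cite{rabin} to summaries of the possible edit sequences.

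\emph{Histories.} A \emph{token} is a type together with integers $0\le i<j\le K+1$. It is present at times $i,\dots,j-1$. It is inserted by action $i$ if $i\ge1$, and removed by action $j$ if $j\le K$. A \emph{history} is a list of tokens in which no action is used twice. Let $w_k$ be the word formed by the tokens present at time $k$.

Every sequence of $K$ actions gives a history. To construct it, keep removed tokens in the list and place each new token anywhere between its present neighbors. Conversely, consider a history whose $w_0$ is the word of $s$. It comes from a sequence of actions exactly when, for all $t$ and $k$, the net number of insertions of type $t$ in the first $k$ actions is at most the number of spare units of that type in $s$. We call such a history \emph{realizable}.

\emph{Summaries.} The \emph{summary} of a history is $y=(z_0,\dots,z_K;e_1,\dots,e_K)$. Here $z_k$ is the class reached by $w_k$, and $e_k$ records either that action $k$ is unused or which type it inserts or removes. There are $M$ possible summaries. The summary determines the return $\nu(y)=\sum_k\gamma^kg(z_k)$. Together with the spare counts capped at $K$, it determines realizability. It also determines whether a given token may be appended, and the summary that results.

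Let $S(w)$ be the set of summaries of histories with $w_0=w$. A history for $wt$ consists of a history for $w$, then one token of type $t$ with $i=0$, then zero or more tokens with $i\ge1$. Hence there is a relation $\to_t$, independent of $w$, such that
\begin{equation}\label{eq:subset}
S(wt)=\{y':\ y\to_t y'\text{ for some }y\in S(w)\}.
\end{equation}
Finally, $W_K(s)$ is the largest $\nu(y)$ over the realizable summaries in $S(w)$, where $w$ is the word of $s$. There is at least one, since doing nothing is realizable.

\emph{Circuit.} Store the indicator vector of $S(w)$ in $M$ qubits, initialized to that of $S(\emptyset)$. By Eq. \ref{eq:subset}, each new bit is an OR of old bits. The block $\Phi_t$ computes the new bits in $M$ work qubits, swaps the two registers and resets the work qubits. This takes $O(M^2)$ NOT, CNOT, Toffoli and reset operations, and these gates decompose exactly into rotations and $CZ$ gates. The block $\Phi_{\bar t}$ shifts a 1 into a $K$-qubit register for type $t$, which holds the capped spare count in unary. These registers take $\tau K\le M$ qubits.

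The final measurement is preceded by $O(M^2)$ further operations. They clear the unrealizable summaries, and then clear each summary that is outranked by a remaining one in a fixed ordering by $\nu$. The measurement reports $\nu(y)$ for the one summary left. The register is in a computational basis state after every block, so the outcome is $W_K(s)$ with certainty.

Each bit of $S(\emptyset)$, of the relations $\to_t$ and of the ordering can be supplied by a freshly reset qubit rotated through $0$ or $\pi$. The process model thus enters only through $O(\tau M^2)$ angles and the $M$ output weights $\nu(y)$.

\emph{Greedy policy.} If $a$ is greedy and $a^*$ is optimal, then
\[
Q^*(s,a)\ge Q_\theta(s,a)\ge Q_\theta(s,a^*)\ge Q^*(s,a^*)-\varepsilon.
\]
Summing the discounted losses along the trajectory gives at most $\varepsilon/(1-\gamma)$. \qed

\emph{Branches and recycles.} Fix a number of parallel stream lines, some of which return from the end of the flowsheet to its start. Let each installed unit carry a label that names the lines it reads and writes, chosen when it is inserted. With stream variables on a grid, take as the class the set of consistent pairs of starting values and current values on all lines. The payoff is the best objective over the pairs that close the recycles, or zero if there are none. Eq. \ref{eq:fs} then holds over the finite alphabet of labeled types. The proof applies with $\tau$ the size of that alphabet and with spare units counted by type.

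\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
Write $\langle x,y\rangle$ for the inner product modulo 2. We use Forster's theorem \cite{forster}: a real matrix indexed by $x,y\in\{0,1\}^m$ whose entries are nonzero with signs $(-1)^{\langle x,y\rangle}$ has rank at least $2^{m/2}$.

Ivanyos et al. \cite{ivanyos} reduced the inner product to graph connectivity, building on crossing gadgets for parity. We need a different reduction, because every instance must be a valid flowsheet with a unique optimal action, and the order of the entries is arbitrary. The rank estimate in part (b) follows the method of \cite{fklmss} for threshold circuits.

\emph{The flowsheets.} A \emph{switch} consists of four exchangers $u,u',v,v'$. It has either the streams $u\to v$, $u'\to v'$ or the streams $u\to v'$, $u'\to v$. We arrange $3(m+1)$ disjoint switches along four lanes, joining consecutive switches on each lane by fixed streams. Each switch either preserves or exchanges two lanes.

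Let $\sigma=(1\,2)$ and $\xi=(1\,3)(2\,4)$, so that $\xi\sigma\xi=(3\,4)$. Given $x,y\in\{0,1\}^m$, set $x_{m+1}=x_1\oplus\cdots\oplus x_m$ and $y_0=y_{m+1}=0$. For $i=1,\dots,m+1$, stage $i$ applies $\xi^{y_{i-1}\oplus y_i}$ with two switches and then $\sigma^{x_i}$ with one. Written in order of application, the permutation of the lanes is
\[
\prod_{i=1}^{m+1}\xi^{y_i}\sigma^{x_i}\xi^{y_i}=(1\,2)^{\sum_ix_i(1-y_i)}(3\,4)^{\sum_ix_iy_i}=\big[(1\,2)(3\,4)\big]^{\langle x,y\rangle},
\]
because $\sum_{i=1}^{m+1}x_i$ is even. Call the coolers $\uC_0$ and $\uC_1$, and add the fixed streams
\begin{gather*}
\text{feed}\to\uH\to\text{start }1,\qquad \text{end }1\to\uC_0\to\text{start }3,\qquad \text{end }3\to\uR\to\text{start }2,\\
\text{end }2\to\uC_1\to\text{start }4,\qquad \text{end }4\to\text{all remaining exchangers}\to\text{product},
\end{gather*}
where start and end refer to the lanes.

If $\langle x,y\rangle=0$, the material enters the lanes in the order $1,3,2,4$ and meets $\uH,\uC_0,\uR,\uC_1$. If $\langle x,y\rangle=1$, it enters them in the order $1,4,2,3$ and meets $\uH,\uC_1,\uR,\uC_0$. In both cases the result $s(x,y)$ is a single sequence of all $n$ units.

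Let $a_j$ be the removal of $\uC_j$. The only action that makes $s(x,y)$ pass is $a_{\langle x,y\rangle}$, so this is the unique optimal action. For a greedy-optimal model, the matrix
\[
\Delta(x,y)=Q_\theta\big(s(x,y),a_0\big)-Q_\theta\big(s(x,y),a_1\big)
\]
therefore has signs $(-1)^{\langle x,y\rangle}$, and
\begin{equation}\label{eq:rank}
\operatorname{rank}\Delta\ge2^{m/2}.
\end{equation}
The entries of $m+1$ switches depend only on $x$, and those of $2(m+1)$ switches depend only on $y$. All other entries of the connectivity matrix are constant.

\emph{Part (a).} Put $N=n-4$ and $m=\lfloor N/48\rfloor-1\ge(n-99)/48$. Of the $N(N-1)$ entries that join two different exchangers, call the first half in the given order \emph{early} and the rest \emph{late}. We choose the $x$-switches with four early entries each, and the $y$-switches with four late entries each.

They can be chosen one at a time by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}. The switches use at most $12(m+1)\le N/4$ exchangers, so $N'\ge3N/4$ exchangers are always unused. Among these, the number $E$ of entries of the required kind satisfies
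\[
E\ge N'(N'-1)-\tfrac12N(N-1)\ge\tfrac1{16}N^2-\tfrac14N.
\]
Suppose that these entries contain no switch. Then any two outlets share at most one inlet, so the inlet degrees $d_v$ satisfy $\sum_vd_v(d_v-1)\le N'(N'-1)$. By the Cauchy--Schwarz inequality, $E^2/N'-E\le N'(N'-1)$, and hence $E\le N^{3/2}+N/2$. The two bounds contradict each other for $N\ge289$. The four units of the switch so found are distinct, since none of the entries joins a unit to itself.

Each sweep now consists of a channel that depends only on $x$, followed by one that depends only on $y$. Expand the state in a basis of size $4^{n_q}$ at each of the $2p-1$ boundaries between these channels. For a fixed action, this writes the output as a sum of $4^{n_q(2p-1)}$ terms, each a function of $x$ times a function of $y$. Thus $\operatorname{rank}\Delta\le2\cdot4^{n_q(2p-1)}$. By Eq. \ref{eq:rank},
\[
n_q(2p-1)\ge\frac{m-2}4\ge\frac{n-195}{192}.
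\]

\emph{Part (b).} Take any disjoint switches, with $m=\lfloor(n-4)/12\rfloor-1\ge(n-27)/12$. The input of a hidden node is a function of $x$ plus a function of $y$. The function of $x$ is a sum of $2(m+1)$ input weights, so it takes at most $4(m+1)2^b+1\le n2^b$ values. The matrix of outputs of the node therefore has at most $n2^b$ distinct rows, and its rank is at most $n2^b$. Since $\Delta$ is a linear combination of these matrices plus a constant, $\operatorname{rank}\Delta\le N_hn2^b+1$. Eq. \ref{eq:rank} gives the claim. \qed

\section{Actions that Edit Single Streams}\label{app:entry}
Let a state now be any connectivity matrix with at most one stream at each inlet and each outlet. An action changes one entry, subject to this condition, or does nothing. The reward is given by Eq. \ref{eq:fs} if the streams form a single path from feed to product, and it is zero otherwise.

\begin{proposition}
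In this MDP, for every finite-state reward and every $\varepsilon>0$, one circuit that reads $O(n)$ symbols in flow order approximates $Q^*$ within $\varepsilon$ on all inventories. Its width and parameter count are independent of $n$. For the reward of Eq. \ref{eq:hda}, both bounds of Theorem \ref{thm:lower} hold for models with $|Q_\theta-Q^*|<1/2$ everywhere.
\end{proposition}

\begin{proof}
The components of a state are paths, loops and isolated nodes. Let the code list each component in flow order, with symbols for the feed and the product, followed by a separator that says whether the component is a loop. The statement that a stream joins two given positions is a first-order property of this string. The stream relations after each of $K$ actions are first-order as well, with the endpoints of the edited streams as variables.

The conditions that the streams form a valid state, that they form a single path from feed to product, and that this path ends in a given class are expressible in monadic second-order logic. For the last condition, quantify one set of positions per class and require consistency with the maps $\delta_t$ along each stream. The function $W_K$ takes values in a finite set independent of $n$. Quantifying over the $K$ actions shows that $W_K\ge\nu$ is definable for each such value $\nu$.

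By B\"uchi's theorem \cite{buchi}, every set of finite strings definable in this logic is recognized by a finite automaton. The product of these automata computes $W_K$. As in \ref{app:fs}, it can be run on a fixed register with one block per symbol, and $0\le W-W_K\le\varepsilon$.

For the lower bounds, bypass $\uC_0$ in $s(x,y)$, which changes only fixed streams. The resulting flowsheet passes exactly when $\langle x,y\rangle=0$. The optimal Q-value of doing nothing is $1/(1-\gamma)$ in that case, and at most $\gamma/(1-\gamma)=1/(1-\gamma)-1$ otherwise. Subtracting $1/(1-\gamma)-1/2$ from the model's output for this action gives a matrix with signs $(-1)^{\langle x,y\rangle}$. This matrix obeys both rank estimates of \ref{app:lower}.
\end{proof}

\end{document}
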